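\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\En}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[The Pekar Functional on Convex Domains]{Pekar Minimizers on Convex Domains: Symmetry, Uniqueness and Non-degeneracy}
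\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Pekar functional has a unique and non-degenerate minimizer on every bounded convex domain in $\R^3$ whose inradius exceeds a universal constant. If the isometries of the domain have only one common fixed point, it suffices that the minimal energy be negative, which is the case if the inradius is at least $13$. On convex domains of any size, minimizers have all the symmetries of the domain.
\end{abstract}


\maketitle

\section{Statement of the Problem and Main Results}

At strong coupling, the ground state energy of Fr\"ohlich's polaron is given to leading order by the minimum of the Pekar functional \cite{DV,LT}. For a polaron confined to a bounded domain, Frank and Seiringer \cite{FrS} computed the next order, assuming that this functional has a unique and non-degenerate minimizer. On $\R^3$ both properties hold modulo translations, by results of Lieb \cite{Lieb} and Lenzmann \cite{Len}. Feliciangeli and Seiringer proved them for balls \cite{FS} and, again modulo translations, for large tori \cite{FStorus}. They are conjectured to hold on all convex domains \cite{FrS,FS}, and this conjecture is our subject.

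For a bounded domain $\Om\subset\R^3$ and $\phi\in H^1_0(\Om)$, let
\begin{equation}\label{energy}
\En_\Om(\phi)=\int_\Om|\nabla\phi|^2dx-4\pi\int_\Om\int_\Om(-\Delta_\Om)^{-1}(x,y)|\phi(x)|^2|\phi(y)|^2\,dx\,dy\,,
\end{equation}
where $\Delta_\Om$ is the Dirichlet Laplacian, and let $E_\Om=\inf\{\En_\Om(\phi):\|\phi\|_2=1\}$. We say that $\Om$ has \emph{property} (P) if there are a strictly positive minimizer $\phi_\Om$ and a constant $K_\Om>0$ such that
\begin{equation}\label{coerc}
\En_\Om(\phi)\geq E_\Om+K_\Om\min_{\theta\in[0,2\pi)}\int_\Om|\nabla(e^{i\theta}\phi_\Om-\phi)|^2dx
\end{equation}
for all $L^2$-normalized $\phi\in H_0^1(\Om)$. The minimizer is then unique up to a phase. Theorems 1.1 and 1.2 of \cite{FS} show that every ball $B_R$ has property (P). We prove the following.

\begin{theo}\label{large}
There is a universal constant $R_0$ such that every bounded convex domain containing a ball of radius $R_0$ has property {\rm(P)}.
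\end{theo}

\begin{theo}\label{symmetric}
Let $\Om$ be a bounded convex domain with centroid at the origin, and let $\Gamma=\{O\in O(3):O\Om=\Om\}$.
\begin{itemize}
\item[(a)] Every minimizer of $\En_\Om$ is $\Gamma$-invariant. The Hessian at a positive minimizer is strictly positive in all directions orthogonal to the $\Gamma$-invariant functions.
\item[(b)] If the origin is the only point fixed by $\Gamma$ and $E_\Om<0$, then $\Om$ has property {\rm(P)}. One has $E_\Om<0$ whenever $\Om$ contains a ball of radius $13$.
\end{itemize}
\end{theo}

No regularity of $\partial\Om$ is assumed. The constant $R_0$, which comes from a compactness argument, does not depend on the shape of $\Om$, so arbitrarily long tubes and wide plates are included. The symmetry hypothesis in (b) holds for all centrally symmetric domains, such as boxes and ellipsoids, and also for the regular tetrahedron. On those of these domains that have a $C^{3,\delta}$ boundary, the two-term expansion of \cite{FrS} is now unconditional (the factor $4\pi$ in \eqref{energy} amounts to a change of the unit of length).

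Combining Theorem \ref{large} with \cite{FS}, we can also deform the ball by an amount that does not depend on its size.

\begin{cor}\label{round}
There is an $\eps>0$ such that, for all $R>0$, every convex domain with $B_R\subset\Om\subset B_{(1+\eps)R}$ has property {\rm(P)}. Moreover, if $\Om$ is any bounded convex domain, then $R\Om$ has property {\rm(P)} for all $R$ outside a compact subset of $(0,\infty)$.
\end{cor}

The proofs in \cite{Lieb,Len,FS} reduce the problem to radial equations, which is not possible here. Local uniqueness of concentrated solutions is known on $\R^3$ with an external potential, under non-degeneracy conditions on the potential \cite{GLWY}. For the Lane--Emden equation on convex domains there are uniqueness results in \cite{Lin,CLPZZ,BCDT}, but their methods are two-dimensional.

For Theorem \ref{large} we adapt an idea of Payne \cite{Payne} and of Levine and Weinberger \cite{LW}, who used derivatives of Dirichlet eigenfunctions as trial functions for the Neumann problem. Theorem \ref{symmetric} rests on the variance inequality with which Cordero-Erausquin, Fradelizi and Maurey \cite{CFM} proved the (B) conjecture. We apply it to Feynman graphs, which are mixtures of log-concave measures; mixtures of Gaussians were used for the polaron in \cite{MV}. To return from graphs to the variational problem we use large order asymptotics (cf.\ \cite{Spencer}) and the second moment argument of Galanis, \v Stefankovi\v c, Vigoda and Yang \cite{GSV,GSVY}.

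\begin{rem}
We do not prove the full conjecture. It remains open for the convex domains of inradius less than $R_0$ that are covered neither by Theorem \ref{symmetric}(b) nor by Corollary \ref{round}. Remark \ref{screened} shows that $E_\Om<0$ is the natural limit of the method behind Theorem \ref{symmetric}(b).
\end{rem}

\begin{rem}
Both theorems fail without convexity. So does the non-degeneracy of the Hessian on general domains expected in \cite[Remark 4.2]{FS}; see Remark \ref{shell}.
\end{rem}

\section{Properties of Minimizers}

Let $H=-\Delta_\Om$, with lowest eigenvalue $\lambda_1$, and let $G=4\pi H^{-1}$. We write
\[
T(\phi)=\|\nabla\phi\|_2^2,\qquad D(f)=\la f,Gf\ra,\qquad W(\phi)=D(|\phi|^2),\qquad V_\phi=G|\phi|^2,
\]
so that $\En_\Om=T-W$. Functions on $\Om$ are extended by zero when convenient. The kernel of $G$ increases with $\Om$ and satisfies $0\le G(x,y)\leq|x-y|^{-1}$. By Hardy's inequality,
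\begin{equation}\label{hardy}
\big\||x|^{-1}*(f\phi)\big\|_\infty\leq2\|f\|_2\|\nabla\phi\|_2\,.
\end{equation}
Hence $\En_\Om\geq T-2\sqrt T$ on normalized functions, and $\En_\Om$ is Lipschitz on bounded subsets of $H_0^1(\Om)$, uniformly in $\Om$.

By a \emph{critical point} we mean a real, normalized solution $u\in H^1_0(\Om)$ of
\begin{equation}\label{EL}
(H+\lambda)u=2V_uu\,.
\end{equation}
Its multiplier is $\lambda=2W(u)-T(u)=W(u)-\En_\Om(u)$. Both $u$ and $V_u$ are bounded, and smooth in $\Om$. With
\[
L_-=H+\lambda-2V_u\,,\qquad L_+=L_--4\,uGu\,,
\]
we have $L_-u=0$, $L_+u=-4V_uu$ and, for every normalized $\phi$,
\begin{equation}\label{identity}
\En_\Om(\phi)-\En_\Om(u)=\la\phi-u,L_-(\phi-u)\ra-D(|\phi|^2-u^2)\,.
\end{equation}
Thus the Hessian in a direction $w\perp u$ is $\la\Re w,L_+\Re w\ra+\la\Im w,L_-\Im w\ra$. We call $u$ \emph{non-degenerate} if $\la w,L_+w\ra>0$ for all real $w\in H_0^1(\Om)\setminus\{0\}$ orthogonal to $u$.

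The following facts are shown in \cite{FS} by arguments that apply to every bounded domain. Minimizing sequences are relatively compact in $H^1_0(\Om)$, and every minimizer is a constant phase times a strictly positive critical point $u$. For such $u$, the operator $L_-$ is non-negative with kernel spanned by $u$, and $L_+\geq0$ on $u^\perp$. In particular,
\begin{equation}\label{null}
w\perp u,\quad\la w,L_+w\ra=0\qquad\Longrightarrow\qquad L_+w=-4\la V_uu,w\ra\,u\,.
\end{equation}
As in \cite{FrS,FS}, the estimate \eqref{coerc} follows from its qualitative version.

\begin{lem}\label{reduce}
If there is only one positive minimizer $u$, and it is non-degenerate, then $\Om$ has property {\rm(P)}.
\end{lem}

\begin{proof}
Otherwise there are normalized $\phi_n=u+\delta_n\neq u$ with $\la u,\phi_n\ra\geq0$ and $\En_\Om(\phi_n)-E_\Om\leq T(\delta_n)/n$. They are bounded in $H_0^1$, hence minimizing, and so $\delta_n\to0$ in $H_0^1$. Let $w$ be a weak limit point of $\delta_n/\sqrt{T(\delta_n)}$. Since $\la u,\delta_n\ra=-\|\delta_n\|_2^2/2$, we have $w\perp u$. Dividing \eqref{identity} by $T(\delta_n)$ and passing to the limit gives
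\[
0=\big(1-T(w)\big)+\la\Re w,L_+\Re w\ra+\la\Im w,L_-\Im w\ra\,.
\]
All three terms are non-negative. Hence both $T(w)=1$ and $w=0$, which is absurd.
\end{proof}

We shall also use a problem without constraint. For $\mu>-\lambda_1$, let
\begin{equation}\label{Lambda}
q_\mu(\phi)=T(\phi)+\mu\|\phi\|_2^2\,,\qquad\Lambda(\mu)=\sup_{\phi\neq0}\frac{W(\phi)}{q_\mu(\phi)^2}\,,\qquad S(\mu)=\frac1{4\Lambda(\mu)}\,.
\end{equation}
The next lemma is an instance of the familiar relation between energy and action ground states; compare \cite{DST}.

\begin{lem}\label{action}
One has $S(\mu)\geq E_\Om+\mu$ for all $\mu>-\lambda_1$. If $u$ is a minimizer with multiplier $\lambda$, then $\lambda>-\lambda_1$, the supremum $\Lambda(\lambda)$ is attained at $u$, and $S(\lambda)=E_\Om+\lambda=W(u)$.
\end{lem}

\begin{proof}
On normalized functions, $q_\mu^2/(4W)\geq q_\mu-W\geq E_\Om+\mu$. For $\mu=\lambda$ the right side is $W(u)>0$, so $\lambda>-\lambda_1$. Since $q_\lambda(u)=2W(u)$, both inequalities are equalities at $u$.
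\end{proof}

\section{Study of the Hessian on Large Domains}

We recall what is known about the functional $\En_{\R^3}$, whose interaction kernel is $|x-y|^{-1}$. Its minimum $E_\infty$ is negative and is attained at a positive, radial, exponentially decaying function $\Psi$, which is unique up to translations and phase \cite{Lieb}. Minimizing sequences are relatively compact in $H^1(\R^3)$ up to translations \cite{Lions}. The multiplier $\lambda_\infty$ is positive, and the kernel of the associated operator $L_+^\infty$ is spanned by the $\partial_i\Psi$ \cite{Len}. It follows that
\begin{equation}\label{free}
\la\xi,L_+^\infty\xi\ra>0\qquad\text{for }0\neq\xi\in H^1(\R^3),\quad\xi\perp\Psi,\partial_1\Psi,\partial_2\Psi,\partial_3\Psi\,.
\end{equation}
Indeed, the form is non-negative on $\Psi^\perp$, and if it vanishes at $\xi$, then $L_+^\infty\xi=c\Psi$. The function $Z=2\Psi+x\cdot\nabla\Psi$ satisfies $L_+^\infty Z=-2\lambda_\infty\Psi$ and $\la Z,\Psi\ra=1/2$, so testing with $Z$ gives $c=0$.

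On a large domain the three zero modes turn into eigenvalues close to zero, and the problem is to find their sign. This is where we use convexity, through a version of the inequality behind \cite{Payne,LW}.

\begin{lem}\label{LWlem}
Let $\Om$ be bounded and convex, $f\in H_0^1(\Om)$ real and $v=H^{-1}f$. Then $v\in H^2(\Om)$, and for every $e\in\R^3$
\[
\int_\Om|\nabla\partial_ev|^2dx\leq\int_\Om\partial_ev\,\partial_ef\,dx\,.
\]
\end{lem}

\begin{proof}
We may take $e=(1,0,0)$. Suppose first that $\partial\Om$ is smooth and $f\in C_c^\infty(\Om)$. The right side minus the left side then equals
\[
\int_\Om\big(v_{11}\Delta v-|\nabla v_1|^2\big)dx=\sum_{j=2,3}\int_\Om\big(v_{11}v_{jj}-v_{1j}^2\big)dx\,,
\]
where subscripts denote derivatives. A non-empty section $\Sigma$ of $\Om$ parallel to the $(x_1,x_j)$-plane is smooth and convex, and $v$ vanishes on $\partial\Sigma$. By Stokes' theorem,
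\[
\int_\Sigma\big(v_{11}v_{jj}-v_{1j}^2\big)=\frac12\oint_{\partial\Sigma}(v_1\,dv_j-v_j\,dv_1)=\frac12\oint_{\partial\Sigma}(v_1^2+v_j^2)\,\kappa\,ds\geq0\,,
\]
with $\kappa$ the curvature of $\partial\Sigma$. A general $\Om$ is an increasing union of smooth convex domains. The corresponding solutions converge in $H_0^1(\Om)$, and the inequality persists by lower semicontinuity. In the same way it extends to $f\in H_0^1(\Om)$.
\end{proof}

\begin{prop}\label{stable}
There is a $\delta>0$ such that, on every bounded convex domain $\Om$, every critical point $u$ with $\En_\Om(u)\leq E_\infty+\delta$ is non-degenerate.
\end{prop}

\begin{proof}
\textit{Step 1: Removing the boundary condition.} Let $u$ be a critical point and $V=V_u$. On real pairs $(\xi,\eta)\in H^1(\Om)^2$ consider the quadratic form
\[
\cQ(\xi,\eta)=\int_\Om\Big(|\nabla\xi|^2+(\lambda-2V)\xi^2-4u\xi\eta+\frac1{4\pi}|\nabla\eta|^2\Big)dx\,.
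\]
Suppose that $\la w,L_+w\ra\leq0$ for some real $w\in H_0^1(\Om)\setminus\{0\}$ orthogonal to $u$. We claim that there is a pair with
\begin{equation}\label{pair}
\cQ(\xi,\eta)\leq0\,,\qquad\xi\neq0\,,\qquad\xi\perp u,\partial_1u,\partial_2u,\partial_3u\,.
\end{equation}

With $\omega=2G(uw)\in H_0^1(\Om)$ we have $\cQ(w,\omega)=\la w,L_+w\ra\le0$. Differentiating \eqref{EL} and $-\Delta V=4\pi u^2$ gives
\[
(-\Delta+\lambda-2V)\partial_eu=2u\,\partial_eV\,,\qquad-\Delta\partial_eV=8\pi u\,\partial_eu\qquad\text{in }\Om\,.
\]
Lemma \ref{LWlem} applies to $u$ and to $V$, and yields $\cQ(\partial_eu,\partial_eV)\leq0$. The two equations say that $(\partial_eu,\partial_eV)$ is $\cQ$-orthogonal to $H_0^1(\Om)^2$. Consequently
\[
(\xi,\eta)=(w-\partial_eu,\ \omega-\partial_eV)
\]
satisfies $\cQ(\xi,\eta)\leq0$ and $\xi\perp u$ for every $e$. We choose $e$ such that $\xi$ is orthogonal to all $\partial_iu$.

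Suppose that $\xi=0$. Then $e\neq0$, and $\cQ(0,\eta)\leq0$ forces $\eta$ to be constant. On almost every chord of $\Om$ parallel to $e$, the function $V$ is therefore $C^1$ up to the endpoints, vanishes there, and has the same derivative at both. Since $V>0$, the derivative at the exit point is $\leq0$. On the other hand, by Alexandrov's theorem on the second differentiability of convex functions, $\Om$ has at almost every entry point an interior tangent ball into which $e$ points. As $V$ is positive and superharmonic, Hopf's lemma gives a positive derivative there. This contradiction proves \eqref{pair}.

\textit{Step 2: Uniform bounds.} If the proposition fails, there are convex domains $\Om_n$, critical points $u_n$ and pairs $(\xi_n,\eta_n)$ satisfying \eqref{pair}, with
\[
E_\infty\leq\En_{\R^3}(u_n)\leq\En_{\Om_n}(u_n)\to E_\infty\,.
\]
After translations, changes of sign and passage to a subsequence, $u_n\to\Psi$ in $H^1(\R^3)$. Hence $\lambda_n=T(u_n)-2\En_{\Om_n}(u_n)\to\lambda_\infty$. Every ball is contained in $\Om_n$ for large $n$, since otherwise, by convexity, $\Psi$ would vanish on a half-space. By \eqref{hardy},
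\begin{equation}\label{Vn}
V_{u_n}\leq|x|^{-1}*u_n^2\to V_\infty:=|x|^{-1}*\Psi^2\qquad\text{uniformly on }\R^3.
\end{equation}
Thus $|u_n|\leq(-\Delta_{\R^3}+\lambda_n)^{-1}(2V_{u_n}|u_n|)\leq C$. Since $V_\infty$ vanishes at infinity, $\lambda_n-2V_{u_n}\geq c^2>0$ outside a fixed ball for large $n$, and the maximum principle gives
\begin{equation}\label{decay}
|u_n(x)|\leq Ce^{-c|x|}\,.
\end{equation}

We normalize $\|\xi_n\|_{H^1(\Om_n)}=1$. Because $\xi_n\perp u_n$, adding a constant to $\eta_n$ does not change $\cQ$, so we may assume $\int_{B_1}\eta_n=0$. The norms of $\eta_n$ in $L^2(B_1)$ and $L^2(\partial B_1)$ are then bounded by $C\|\nabla\eta_n\|_{L^2(B_1)}$. For $|\theta|=1$ and $r\geq1$ with $r\theta\in\Om_n$, convexity and the Schwarz inequality give
\[
|\eta_n(r\theta)-\eta_n(\theta)|^2\leq\int_1^r|\nabla\eta_n(s\theta)|^2s^2ds\,.
\]
Integrating, we obtain, with $C$ independent of $n$,
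\begin{equation}\label{weighted}
\int_{\Om_n}e^{-c|x|}\eta_n^2\,dx\leq C\int_{\Om_n}|\nabla\eta_n|^2dx\,.
\end{equation}
Together with \eqref{decay} and $\cQ(\xi_n,\eta_n)\leq0$, this shows that $\|\nabla\eta_n\|_{L^2(\Om_n)}$ is bounded.

\textit{Step 3: The limit.} Along a subsequence, $\xi_n\to\xi$ and $\eta_n\to\eta$ weakly in $H^1_{\rm loc}(\R^3)$ and strongly in $L^2_{\rm loc}(\R^3)$. Here $\xi\in H^1(\R^3)$ is orthogonal to $\Psi$ and to the $\partial_i\Psi$, and $\nabla\eta\in L^2(\R^3)$. By \eqref{decay} and \eqref{weighted}, $u_n\eta_n\to\Psi\eta$ in $L^2(\R^3)$. By \eqref{Vn}, $\limsup\int V_{u_n}\xi_n^2\leq\int V_\infty\xi^2$. Hence
\begin{align}
\limsup_{n\to\infty}\int_{\Om_n}\big(|\nabla\xi_n|^2+\lambda_\infty\xi_n^2\big)
&\leq\int_{\R^3}\Big(2V_\infty\xi^2+4\Psi\xi\eta-\frac1{4\pi}|\nabla\eta|^2\Big)\nonumber\\
&\leq2\int_{\R^3}V_\infty\xi^2+4\big\la\Psi\xi,|x|^{-1}*(\Psi\xi)\big\ra\,.\label{limit}
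\end{align}
In the second line we completed the square, using that $\int\Psi\xi=0$ and that $\eta$ differs by a constant from a function in $L^6(\R^3)$. By lower semicontinuity, \eqref{limit} implies $\la\xi,L_+^\infty\xi\ra\leq0$, so $\xi=0$ by \eqref{free}. But then \eqref{limit} contradicts the normalization of $\xi_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
Let $\Om$ be bounded and convex. On the Hilbert manifold of real normalized functions in $H_0^1(\Om)$, the functional $\En_\Om$ is smooth and bounded from below. It satisfies the Palais--Smale condition, by \eqref{hardy} and Rellich's theorem. By Proposition \ref{stable}, all its critical points in $\{\En_\Om<E_\infty+\delta\}$ are local minima with coercive Hessian. Every trajectory of the negative gradient flow starting in this set therefore converges to one of them, and their basins of attraction are open and disjoint. Thus a path in $\{\En_\Om<E_\infty+\delta\}$ cannot join two distinct critical points.

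Now let $\Om_n$ be bounded convex domains whose inradii tend to infinity. Then $E_{\Om_n}\to E_\infty$, by monotonicity in the domain and because $E_{B_R}\to E_\infty$ \cite[Proposition B.1]{FS}. For large $n$ the positive minimizers are therefore non-degenerate. By Lemma \ref{reduce}, it remains to show that any two positive minimizers $u_n,u_n'$ coincide for large $n$.

There are points $a_n,a_n'$ such that $u_n-\Psi(\cdot-a_n)$ and $u_n'-\Psi(\cdot-a_n')$ tend to zero in $H^1$. As in Step 2, the smaller of their distances to $\Om_n^c$, call it $d_n$, tends to infinity. Choose real, radial, normalized $\psi_n\in H_0^1(B_{d_n})$ with $\psi_n\to\Psi$ in $H^1$. For $a$ on the segment $[a_n,a_n']$, convexity gives $a+B_{d_n}\subset\Om_n$. By Newton's theorem,
\[
\En_{\Om_n}(\psi_n(\cdot-a))\leq\En_{B_{d_n}}(\psi_n)=\En_{\R^3}(\psi_n)+\frac1{d_n}\to E_\infty\,.
\]
We connect the two ends of this family to $u_n$ and $u_n'$ by normalized segments, whose lengths in $H^1$ tend to zero. This gives a path from $u_n$ to $u_n'$ on which the energy is at most $E_\infty+o(1)$. Hence $u_n=u_n'$ for large $n$.
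\end{proof}

\begin{rem}\label{shell}
On the shell $\{R<|x|<2R\}$ the minimal energy also tends to $E_\infty$ as $R\to\infty$. A positive minimizer $u$ is therefore close to $\Psi(\cdot-a)$ with $|a|$ large, and is not radial. Its rotations form a continuum of minimizers, and its angular derivatives give non-zero elements of $\ker L_+$ orthogonal to $u$. For radial external potentials, the same kind of symmetry breaking was found in \cite{Ghanta}.
\end{rem}

\section{Symmetry and Uniqueness of Minimizers}\label{sec:sym}

In this section $\Om$ and $\Gamma$ are as in Theorem \ref{symmetric}. We call $\Om$ \emph{centered} if $\Gamma$ fixes only the origin. We shall perturb the problem \eqref{Lambda} and bound the perturbed supremum from above to second order. This forces all maximizers to have the same first variation, and the perturbations are rich enough for the first variation to determine the maximizer.

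Let $p_t(z,x)$ be the kernel of $e^{-tH}$. For real $g\in C_c^\infty((0,\infty)\times\R^3)$, $\mu>-\lambda_1$ and $\eps\in\R$, define $\cA_\eps:L^2(\Om)\to L^2((0,\infty)\times\Om)$ by
\begin{equation}\label{Aeps}
(\cA_\eps f)(t,z)=\sqrt2\,e^{-\mu t}\int_\Om p_t(z,x)\,e^{\eps g(t,x-z)}f(x)\,dx\,,
\end{equation}
and set
\[
\Lambda(\mu,\eps)=\sup_{\|h\|_2=1}W(\cA_\eps^*h)\,.
\]
Since $\cA_0^*\cA_0=(H+\mu)^{-1}$, the operator $\cA_0^*$ maps the unit ball onto $\{q_\mu\leq1\}$. Hence $\Lambda(\mu,0)=\Lambda(\mu)$. A bar will denote the average over $\Gamma$ in the space variable, so that $\bar g(t,\zeta)=\int_\Gamma g(t,O\zeta)\,dO$.

\begin{prop}\label{concave}
The following statements hold, with $K$ depending only on $g$, $\mu$ and $\Om$.
\begin{itemize}
\item[(a)] If $\bar g=0$, then $\Lambda(\mu,\eps)\leq e^{K\eps^2}\Lambda(\mu)$.
\item[(b)] If $\Om$ is centered, then $\log\Lambda(\mu)$ is a concave function of $\log\mu$ for $\mu>0$.
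\item[(c)] If $\Om$ is centered, $\mu>0$ and $\bar g=g$, then $\Lambda(\mu,\eps)\Lambda(\mu,-\eps)\leq e^{2K\eps^2}\Lambda(\mu)^2$ for small $|\eps|$.
\end{itemize}
\end{prop}

The proof needs two lemmas. The first reduces such inequalities to inequalities for individual graphs. By a \emph{model} $M$ we mean a pair of integral operators $\cA,\cB:L^2(X)\to L^2(Y)$ with bounded, strictly positive kernels, where $X$ and $Y$ are bounded open subsets of Euclidean spaces. For $N\geq1$ and a permutation $\sigma$ of $\{1,\dots,2N\}$, let
\begin{align*}
\Lambda[M]&=\sup_{\|h\|_2=1}\big\|\cB|\cA^*h|^2\big\|_2^2\,,\\
Z_\sigma[M]&=\int_{X^{2N}}\prod_{j=1}^{2N}(\cA^*\cA)(x_j,x_{\sigma(j)})\prod_{i=1}^N(\cB^*\cB)(x_{2i-1},x_{2i})\,dx\,.
\end{align*}

\begin{lem}\label{transfer}
Let $M,M_1,M_2$ be models and $c>0$. If $Z_\sigma[M_1]Z_\sigma[M_2]\leq c^NZ_\sigma[M]^2$ for all $N$ and $\sigma$, then $\Lambda[M_1]\Lambda[M_2]\leq c\,\Lambda[M]^2$.
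\end{lem}

This is proved in Appendix \ref{appA}. The second lemma collects two known inequalities.

\begin{lem}\label{variance}
Let $\mathcal K\subset\R^m$ be bounded, open and convex, $P:\R^m\to\R^k$ linear, and $\cU\in C^\infty(\R^m)$ with $\nabla^2\cU\geq P^TP$. Let $\nu$ be the probability measure on $\mathcal K$ with density proportional to $e^{-\cU}$, and let $h=\tilde h\circ P$ with $\tilde h$ smooth. Then
\begin{equation}\label{herbst}
\log\int e^h\,d\nu\leq\int h\,d\nu+\frac12\sup|\nabla\tilde h|^2\,.
\end{equation}
If $\mathcal K$, $\cU$ and $h$ are invariant under a subgroup of $O(m)$ that fixes only the origin, then
\begin{equation}\label{cfm}
\Var_\nu(h)\leq\frac12\int|(\nabla\tilde h)\circ P|^2d\nu\,.
\end{equation}
\end{lem}

\begin{proof}
Let first $P$ be the identity. Then \eqref{herbst} is the usual Laplace transform bound for uniformly log-concave measures \cite[Section 5.1]{Ledoux}. The inequality \eqref{cfm} is proved in \cite{CFM} under the hypothesis $\int\nabla h\,d\nu=0$, which follows from invariance; see also \cite[Sections 2 and 3]{BC}, where convex supports and groups are discussed. For general $P$, add $\delta|X|^2/2$ to $\cU(X)$, which preserves the invariance, and pass to the variable $(P^TP+\delta)^{1/2}X$. Since $\|(P^TP+\delta)^{-1/2}P^T\|\leq1$, both claims follow as $\delta\to0$.
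\end{proof}

\begin{proof}[Proof of Proposition \ref{concave}]
\textit{Step 1: Graphs.} Let $J=(\delta,1/\delta)$, $X=\Om$ and $Y=J\times\Om$. Let $M_{\mu,\eps}$ be the model in which $\cA$ is given by \eqref{Aeps} and $\cB$ has the kernel $\sqrt{8\pi}\,p_t(z,x)$. All kernels are positive, so the suprema can be restricted to $h\geq0$. As $G=8\pi\int_0^\infty e^{-2tH}dt$, monotone convergence gives $\Lambda[M_{\mu,\eps}]\nearrow\Lambda(\mu,\eps)$ for $\delta\to0$. By Lemma \ref{transfer}, it suffices to estimate $Z_\sigma[M_{\mu,\eps}]$ with constants independent of $J$, $N$ and $\sigma$.

Label the factors $\cA^*\cA$ in $Z_\sigma$ by $l=1,\dots,2N$ and the factors $\cB^*\cB$ by $l=2N+1,\dots,3N$. Factor $l$ is an integral over a time $e^{s_l}\in J$ and a point of $\Om$, and it contains two heat kernels. We index these $6N$ kernels by $\alpha$ and write $l(\alpha)$ for the factor containing $\alpha$. Let $t_\alpha=e^{s_{l(\alpha)}}$, and let $z_\alpha,x_\alpha$ be the arguments of the kernel. Put $g_\alpha=g$ if $l(\alpha)\leq2N$ and $g_\alpha=0$ otherwise. Then
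\begin{equation}\label{Z}
Z_\sigma[M_{\mu,\eps}]=(32\pi)^N\int_{(\log J)^{3N}}\exp\Big(\sum_{l=1}^{3N}s_l-2\mu\sum_{l=1}^{2N}e^{s_l}\Big)F(s,\eps)\,ds\,,
\end{equation}
where, with $\zeta_\alpha=x_\alpha-z_\alpha$,
\[
F(s,\eps)=\int_{\Om^{5N}}\prod_\alpha p_{t_\alpha}(z_\alpha,x_\alpha)\,e^{\eps g_\alpha(t_\alpha,\zeta_\alpha)}\,.
\]

A Brownian path that reaches the boundary of a convex domain leaves its closure at once, almost surely. Hence $p_t(z,x)$ is the decreasing limit, along $n=2^k$, of
\[
\Big(\frac n{4\pi t}\Big)^{3n/2}\int_{\Om^{n-1}}\exp\Big(-\frac n{4t}\sum_{i=1}^n|y_i-y_{i-1}|^2\Big)dy_1\cdots dy_{n-1}\,,\qquad y_0=z,\ y_n=x\,.
\]
Here $n\sum_i|y_i-y_{i-1}|^2=|\zeta|^2+|r|^2$, where $\zeta=x-z$ and $r\in\R^{3n}$ has the components $\sqrt n\,(y_i-y_{i-1}-\zeta/n)$. Thus $F$ is the pointwise limit of functions
\[
F_n(s,\eps)=e^{c_n(s)}\int_{\mathcal K}e^{-\cU}\,,\qquad\cU=\sum_\alpha\Big(\frac{|\zeta_\alpha|^2+|r_\alpha|^2}{4t_\alpha}-\eps g_\alpha(t_\alpha,\zeta_\alpha)\Big)\,.
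\]
The function $c_n$ is affine, $\mathcal K$ is a Cartesian power of $\Om$, and $\zeta_\alpha,r_\alpha$ are linear in the integration variables. Let $\nu$ be the probability measure on $\mathcal K$ defined by $\cU$. The group $\Gamma$ acts diagonally on $\mathcal K$.

\textit{Step 2: Proof of (a).} For $\eps=0$ the measure $\nu$ is $\Gamma$-invariant. If $\bar g=0$, every $g_\alpha(t_\alpha,\zeta_\alpha)$ therefore has mean zero. We apply \eqref{herbst} to this measure, with $h=\eps\sum_\alpha g_\alpha(t_\alpha,\zeta_\alpha)$ and with $P$ having the components $(\zeta_\alpha,r_\alpha)/\sqrt{2t_\alpha}$. This gives
\[
F_n(s,\eps)\leq e^{KN\eps^2}F_n(s,0)\,,\qquad K=4\sup t|\nabla_\zeta g|^2\,.
\]
Now (a) follows from \eqref{Z} and Lemma \ref{transfer}, with $M_1=M_2=M_{\mu,\eps}$.

\textit{Step 3: Proof of (b) and (c).} Let $\Om$ be centered and $\bar g=g$. Choose a compact interval $I\subset(0,\infty)$ such that $g$ is supported in $I\times\R^3$. Put $\chi_\alpha=1$ if $l(\alpha)\leq2N$ and $t_\alpha\in I$, and $\chi_\alpha=0$ otherwise. The constants $C$ and those implicit in $O(\cdot)$ will depend only on $g$ and $\diam\Om$. The Hessian of $\cU$ in the integration variables is bounded from below by the quadratic form
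\[
\sum_\alpha\frac1{2t_\alpha}\Big((1-C|\eps|\chi_\alpha)|\zeta_\alpha|^2+|r_\alpha|^2\Big)\,.
\]
If $C|\eps|\leq1/2$ and $h$ is a smooth $\Gamma$-invariant function of the $\zeta_\alpha,r_\alpha$, then \eqref{cfm} gives
\begin{equation}\label{var}
\Var_\nu(h)\leq\sum_\alpha t_\alpha\int\Big((1+2C|\eps|\chi_\alpha)|\nabla_{\zeta_\alpha}h|^2+|\nabla_{r_\alpha}h|^2\Big)d\nu\,.
\end{equation}

Let a prime denote the derivative with respect to $(s,\eps)$ in a fixed direction $(a,b)\in\R^{3N}\times\R$, and write $a_\alpha=a_{l(\alpha)}$. Then
\begin{gather*}
\nabla_{r_\alpha}\cU'=-\frac{a_\alpha r_\alpha}{2t_\alpha}\,,\qquad\nabla_{\zeta_\alpha}\cU'=-\frac{a_\alpha\zeta_\alpha}{2t_\alpha}+\chi_\alpha\,O\big(|b|+|\eps a_\alpha|\big)\,,\\
\cU''=\sum_\alpha\Big(a_\alpha^2\,\frac{|\zeta_\alpha|^2+|r_\alpha|^2}{4t_\alpha}+\chi_\alpha\,O\big(|a_\alpha b|+|\eps|a_\alpha^2\big)\Big)\,.
\end{gather*}
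We use \eqref{var} with $h=\cU'$ and subtract the mean of $\cU''$. The leading terms, including all terms that contain $r_\alpha$, cancel exactly. In the remaining ones $t_\alpha\in I$ and $|\zeta_\alpha|\leq\diam\Om$. Hence
\begin{equation}\label{second}
(\log F_n)''=\Var_\nu(\cU')-\int\cU''d\nu\leq C\sum_\alpha\chi_\alpha\big(|\eps|a_\alpha^2+|a_\alpha b|+b^2\big)\,.
\end{equation}

Taking $\eps=b=0$, we see that $F_n(\cdot,0)$, and therefore $F(\cdot,0)$, is log-concave. For $\eps=0$ the integrand in \eqref{Z} is thus jointly log-concave in $(s,\log\mu)$. By Pr\'ekopa's theorem on marginals \cite{Prekopa}, $Z_\sigma[M_{\mu,0}]$ is log-concave in $\log\mu$. Lemma \ref{transfer} gives $\Lambda(\mu_1)\Lambda(\mu_2)\leq\Lambda(\sqrt{\mu_1\mu_2})^2$. As $\Lambda$ is monotone, this proves (b).

For (c), the second derivative of the exponent in \eqref{Z} is at most $-\mu(\min I)\sum_\alpha\chi_\alpha a_\alpha^2$. Adding \eqref{second}, we obtain at most $2KNb^2$ for $|\eps|<\eps_0$, where $K$ and $\eps_0>0$ depend only on $g$, $\mu$ and $\Om$. The integrand times $e^{-KN\eps^2}$ is therefore jointly log-concave in $(s,\eps)$. By Pr\'ekopa's theorem,
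\[
Z_\sigma[M_{\mu,\eps}]\,Z_\sigma[M_{\mu,-\eps}]\leq e^{2KN\eps^2}Z_\sigma[M_{\mu,0}]^2\,,
\]
and Lemma \ref{transfer} completes the proof.
\end{proof}

From now on $\mu=\lambda$ is the multiplier of a positive minimizer. With $\dot\cA=\partial_\eps\cA_\eps|_{\eps=0}$, we define for real $f,k\in L^2(\Om)$
\[
\beta_g(f,k)=\la\dot\cA f,\cA_0k\ra+\la\dot\cA k,\cA_0f\ra\,.
\]
This form is symmetric in $f,k$ and linear in $g$. For $O\in\Gamma$, acting on the space variables,
\begin{equation}\label{covariant}
\beta_{g\circ O}(f\circ O,k\circ O)=\beta_g(f,k)\,.
\end{equation}

\begin{lem}\label{inject}
If $f>0$ and $\beta_g(f,k)=0$ for all $g$, then $k=0$.
\end{lem}

\begin{proof}
The hypothesis says that, for almost all $(t,\zeta)$,
\[
\int p_t(z,z+\zeta)\Big(f(z+\zeta)(e^{-tH}k)(z)+k(z+\zeta)(e^{-tH}f)(z)\Big)dz=0\,.
\]
Let $\varphi>0$ be the normalized ground state of $H$. As $t\to\infty$, $e^{\lambda_1t}p_t(z,x)\to\varphi(z)\varphi(x)$ uniformly. Hence, for almost all $\zeta$,
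\[
\int\varphi(z)^2\,(\varphi m)(z+\zeta)\,dz=0\,,\qquad m=\la\varphi,k\ra f+\la\varphi,f\ra k\,.
\]
The Fourier transform of $\varphi^2$ is analytic and thus non-zero almost everywhere, so $m=0$. Pairing with $\varphi$ gives $\la\varphi,k\ra=0$, and then $k=0$.
\end{proof}

\begin{lem}\label{firstvar}
Suppose that $\bar g=0$, or that $\Om$ is centered and $\lambda>0$. There is a number $\ell_g$, which is zero if $\bar g=0$, with the following property. If $u$ is any positive minimizer with multiplier $\lambda$, $w\in\ker L_+$ is real, $f=(H+\lambda)u$ and $k=(H+\lambda)w$, then
\[
\beta_g(f,f)=\ell_g\,S(\lambda)\,,\qquad\beta_g(f,k)=0\,.
\]
\end{lem}

\begin{proof}
By linearity we may assume that $\bar g=0$ or $\bar g=g$. Let $\phi_\tau=u+\tau w$ and $h_\tau=\cA_0(f+\tau k)$. Then $\cA_0^*h_\tau=\phi_\tau$ and $\|h_\tau\|_2^2=q_\lambda(\phi_\tau)$. Therefore
\[
\Phi(\eps,\tau):=\log\frac{W(\cA_\eps^*h_\tau)}{q_\lambda(\phi_\tau)^2}\leq\log\Lambda(\lambda,\eps)\,,
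\]
with equality at $(0,0)$ by Lemma \ref{action}. The function $\Phi$ is smooth near the origin, since $\cA_\eps^*-\cA_0^*$ is analytic in $\eps$ as a map into $L^\infty(\Om)$. We claim that, for some $\ell_g$ and $C$,
\begin{equation}\label{upper}
\log\Lambda(\lambda,\eps)\leq\log\Lambda(\lambda)+\ell_g\eps+C\eps^2\qquad\text{for small }|\eps|\,.
\end{equation}
If $\bar g=0$, this is Proposition \ref{concave}(a), with $\ell_g=0$. If $\bar g=g$, it follows from Proposition \ref{concave}(c) and the bound $\log\Lambda(\lambda,-\eps)\geq\Phi(-\eps,0)$ for one fixed minimizer.

By \eqref{upper}, for every choice of $u$ and $w$ the function $\Phi-\ell_g\eps-C\eps^2$ has a local maximum at the origin. We have
\begin{equation}\label{dPhi}
\partial_\eps\Phi(0,\tau)=\frac2{W(\phi_\tau)}\big\la\dot\cA(2V_{\phi_\tau}\phi_\tau),h_\tau\big\ra\,.
\end{equation}
Since $2V_uu=f$ and $W(u)=S(\lambda)$, the first identity follows by setting $\tau=0$.

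From $L_+w=0$ and $L_+u=-2f$ we get $\la f,w\ra=0$ and $q_\lambda(w)=2\la w,V_uw\ra+4D(uw)$. Hence
\[
W(\phi_\tau)=W(u)+\tau^2q_\lambda(w)+O(\tau^3)\,,\qquad q_\lambda(\phi_\tau)=2W(u)+\tau^2q_\lambda(w)\,,
\]
and $\partial_\tau^2\Phi(0,0)=0$. The Hessian at a local maximum is semidefinite, so also $\partial_\tau\partial_\eps\Phi(0,0)=0$. Finally, the derivative of $2V_{\phi_\tau}\phi_\tau$ at $\tau=0$ is $2V_uw+4uG(uw)=k$. By \eqref{dPhi}, the mixed derivative thus equals $2\beta_g(f,k)/W(u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{symmetric}]
(a) Let $u$ be a positive minimizer, $f=(H+\lambda)u>0$ and $O\in\Gamma$. For every $g$, the function $g-g\circ O^{-1}$ has average zero. Lemma \ref{firstvar} and \eqref{covariant} give
\[
\beta_g(f+f\circ O,f-f\circ O)=\beta_{g-g\circ O^{-1}}(f,f)=0\,.
\]
By Lemma \ref{inject}, $f=f\circ O$, and so $u=u\circ O$.

Since $L_->0$ on $u^\perp$, only real directions need to be considered. Suppose that $w$ is real, $\bar w=0$ and $\la w,L_+w\ra=0$. Then $w$ is orthogonal to $u$ and to $V_uu$, so $L_+w=0$ by \eqref{null}. Let $k=(H+\lambda)w$. For every $g$ we have $\beta_{g-\bar g}(f,k)=0$ by Lemma \ref{firstvar}, and $\beta_{\bar g}(f,k)=\beta_{\bar g}(f,\bar k)=0$ by \eqref{covariant}. Lemma \ref{inject} gives $w=0$.

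(b) As $E_\Om<0$, the multiplier $\lambda=W(u)-E_\Om$ of any minimizer exceeds $|E_\Om|$. For $e^y>|E_\Om|$, consider
\[
d(y)=\log S(e^y)-\log(e^y+E_\Om)\,.
\]
The first term is convex by Proposition \ref{concave}(b), and $-\log(e^y+E_\Om)$ has the second derivative $|E_\Om|e^y(e^y+E_\Om)^{-2}>0$. By Lemma \ref{action}, $d\geq0$ and $d(\log\lambda)=0$. Hence all minimizers have the same multiplier $\lambda$, and for some $c>0$
\begin{equation}\label{quadratic}
S(\mu)\geq E_\Om+\mu+c(\mu-\lambda)^2\qquad\text{for $\mu$ near $\lambda$}\,.
\end{equation}

Let $u_1,u_2$ be positive minimizers and $f_i=(H+\lambda)u_i$. By Lemma \ref{firstvar}, $\beta_g(f_1+f_2,f_1-f_2)=0$ for all $g$. Lemma \ref{inject} gives $u_1=u_2=:u$.

Next, let $w\perp u$ be real with $\la w,L_+w\ra=0$, and set $\psi_\tau=(u+\tau w)/\|u+\tau w\|_2$. Then $\En_\Om(\psi_\tau)=E_\Om+O(\tau^3)$. With $\mu_\tau=W(\psi_\tau)-\En_\Om(\psi_\tau)$ we have $q_{\mu_\tau}(\psi_\tau)=2W(\psi_\tau)$, and therefore
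\[
S(\mu_\tau)\leq W(\psi_\tau)=E_\Om+\mu_\tau+O(\tau^3)\,.
\]
Since $\mu_\tau=\lambda+4\tau\la V_uu,w\ra+O(\tau^2)$, \eqref{quadratic} forces $\la V_uu,w\ra=0$. Thus $L_+w=0$ by \eqref{null}, and $w=0$ by Lemmas \ref{firstvar} and \ref{inject}. Property (P) now follows from Lemma \ref{reduce}.

Finally, take on $B_R$ the normalized function proportional to $R-|x|$. Its mass in $B_{rR}$ is $m(r)=10r^3-15r^4+6r^5$. We find $T=10/R^2$ and $W=R^{-1}\int_0^1m(r)^2r^{-2}dr=11/(14R)$. Hence $E_{B_R}<0$ for $R>140/11$, in particular for $R=13$. The last claim follows by monotonicity in the domain.
\end{proof}

\begin{rem}\label{screened}
The proof that $E_\Om<0$ implies (P) on centered domains also applies to the screened interaction $G=\gamma(H+1)^{-1}$, $\gamma>0$, since the additional factors $\exp(-2e^{s_l})$ in \eqref{Z} are log-concave. In that setting the threshold $0$ cannot be replaced by any positive number, even for balls.

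To see this, fix $\gamma_1$ such that the minimal energy on $B_1$ is negative. For $\gamma\leq\gamma_1$ we have $W(\phi)\leq\gamma_1\|\phi\|_4^4\leq CT(\phi)^{3/2}$ on normalized functions, and the minimal energy on $B_R$ is at most $\pi^2/R^2$. For large $R$, no minimizer therefore has $T=T_*:=(2C)^{-2}$. Minimizers have $T<T_*$ for $\gamma=0$ and $T>T_*$ for $\gamma=\gamma_1$. The sets of $\gamma$ for which a minimizer of the first, respectively second, kind exists are closed and cover $[0,\gamma_1]$. For some $\gamma$ there are thus two positive minimizers, and their energy lies in $(0,\pi^2/R^2]$.
\end{rem}

\appendix

\section{Gaussian Moments and Graphs}\label{appA}

Here we prove Lemma \ref{transfer}. We write $\Av$ for the average over the $(2N)!$ permutations $\sigma$. The model $M_1\otimes M_2$ is formed from the operators $\cA_1\otimes\cA_2$ and $\cB_1\otimes\cB_2$, so that $Z_\sigma[M_1\otimes M_2]=Z_\sigma[M_1]Z_\sigma[M_2]$.

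\begin{lem}\label{moments}
For every model, $\lim_{N\to\infty}(\Av Z_\sigma[M])^{1/N}=\Lambda[M]$.
\end{lem}

\begin{proof}
Let $(e_j)$ be an orthonormal basis of $L^2(Y)$, and let $\gamma_j$ be independent standard complex Gaussians, $\mathbb E|\gamma_j|^2=1$. Since $\cA$ is Hilbert--Schmidt, $\phi=\sum_j\gamma_j\cA^*e_j$ is a Gaussian vector in $L^2(X)$ with covariance $\cA^*\cA$. By Minkowski's inequality, $\mathsf n(\phi)=\|\cB|\phi|^2\|_2^{1/2}$ is a continuous seminorm. Wick's rule gives
\[
\mathbb E\,\mathsf n(\phi)^{4N}=(2N)!\,\Av Z_\sigma[M]\,.
\]
For a continuous seminorm of a centered Gaussian vector, $y^{-1}\log\mathbb P(\mathsf n(\phi)^2>y)\to-1/(2\varrho^2)$ as $y\to\infty$, where $\varrho$ is the supremum of $\mathsf n$ on the Cameron--Martin unit ball \cite{Borell}. This ball is $\{\cA^*h/\sqrt2:\|h\|_2\leq1\}$, so $2\varrho^2=\Lambda[M]^{1/2}$. Integrating the tail against $2Ny^{2N-1}dy$ yields $\mathbb E\,\mathsf n(\phi)^{4N}=(2N)!\,\Lambda[M]^Ne^{o(N)}$.
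\end{proof}

\begin{lem}\label{tensor}
$\Lambda[M_1\otimes M_2]=\Lambda[M_1]\Lambda[M_2]$.
\end{lem}

\begin{proof}
Product functions give the lower bound. For the upper bound we argue as in \cite{Beckner}. Let $h$ take values in a separable Hilbert space $\mathfrak h$. Expanding in a basis and using the triangle inequality, we get for every model
\begin{equation}\label{vector}
\big\|\cB\,\|\cA^*h\|_{\mathfrak h}^2\big\|_2\leq\Lambda[M]^{1/2}\|h\|_2^2\,.
\end{equation}
Now let $h\in L^2(Y_1\times Y_2)$ and $\Theta=(\cB_1\otimes\cB_2)|(\cA_1^*\otimes\cA_2^*)h|^2$. For fixed $y_1$, apply \eqref{vector} to $M_2$ with $\mathfrak h=L^2(X_1,\cB_1(y_1,x_1)dx_1)$. This gives
\[
\|\Theta(y_1,\cdot)\|_2\leq\Lambda[M_2]^{1/2}\int_{X_1}\cB_1(y_1,x_1)\,\|(\cA_1^*h)(x_1,\cdot)\|_{L^2(Y_2)}^2\,dx_1\,.
\]
We take the $L^2$-norm in $y_1$ and apply \eqref{vector} to $M_1$ with $\mathfrak h=L^2(Y_2)$. The result is $\|\Theta\|_2^2\leq\Lambda[M_1]\Lambda[M_2]\|h\|_2^4$.
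\end{proof}

\begin{proof}[Proof of Lemma \ref{transfer}]
Let $\Pi_\sigma=Z_\sigma[M_1]Z_\sigma[M_2]$ and $L=\Lambda[M_1]\Lambda[M_2]>0$. By Lemmas \ref{moments} and \ref{tensor}, $(\Av\Pi_\sigma)^{1/N}\to L$ and $(\Av\Pi_\sigma^2)^{1/N}\to L^2$. H\"older's inequality and the hypothesis give
\[
(\Av\Pi_\sigma)^3\leq\big(\Av\Pi_\sigma^{1/2}\big)^2\Av\Pi_\sigma^2\leq c^N\big(\Av Z_\sigma[M]\big)^2\Av\Pi_\sigma^2\,.
\]
Taking $N$-th roots and letting $N\to\infty$, we obtain $L^3\leq c\,\Lambda[M]^2L^2$.
\end{proof}

\section{Nearly Round and Small Domains}\label{appB}

\begin{proof}[Proof of Corollary \ref{round}]
If a domain lacks property (P), there are positive minimizers $u,u'$, possibly equal, with multipliers $\lambda,\lambda'$, and a real normalized $w\in H_0^1$ orthogonal to $u+u'$, such that
\begin{equation}\label{two}
T(w)+\frac{\lambda+\lambda'}2-\int(V_u+V_{u'})w^2dx-D\big((u+u')w\big)=0\,.
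\end{equation}
Indeed, by Lemma \ref{reduce} there are two cases. If a minimizer $u$ is degenerate, we take $u'=u$ and a null direction $w$. If there are two distinct positive minimizers, we subtract their equations \eqref{EL} and test with $w=(u-u')/\|u-u'\|_2$.

Suppose now that $B_{R_n}\subset\Om_n\subset B_{(1+1/n)R_n}$ are convex domains without property (P). By Theorem \ref{large} we may assume that $R_n\to R\in[0,R_0]$. After rescaling, we are dealing with the functional $T-R_nW$ on $\Om_n/R_n$, and \eqref{two} holds for some $u_n,u_n',w_n$ with $G$ replaced by $R_nG$. The Green's functions lie between those of $B_1$ and $B_{1+1/n}$, so they converge to that of $B_1$ in $L^2(B_2\times B_2)$.

The functions $u_n,u_n'$ are bounded in $H^1$. Their weak limit points lie in $H_0^1(B_1)$ and are non-negative minimizers of $T-RW$ there. Such a minimizer $u_*$ is unique and non-degenerate, by \cite{FS} if $R>0$ and by the simplicity of $\lambda_1$ if $R=0$. Since the energies and the interaction terms converge, $u_n,u_n'\to u_*$ in $H^1$, and the multipliers converge as well. By \eqref{two}, $w_n$ is bounded in $H^1$. A weak limit point $w\in H_0^1(B_1)$ is normalized, orthogonal to $u_*$, and satisfies $\la w,L_+w\ra\leq0$. This contradiction proves the first claim.

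The same argument, with a fixed rescaled domain $\Om$ and $R_n\to0$, shows that $R\Om$ has property (P) for small $R$. For large $R$ this is Theorem \ref{large}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} F. Barthe, D. Cordero-Erausquin, \emph{Invariances in variance estimates}, Proc. London Math. Soc. \textbf{106} (2013), 33--64.

\bibitem{BCDT} D. Bartolucci, P. Cosentino, R. Dutta, P.-D. Thizy, \emph{Uniqueness of positive solutions of the planar Lane--Emden equation on bounded convex domains}, arXiv:2612.01713.

\bibitem{Beckner} W. Beckner, \emph{Inequalities in Fourier analysis}, Ann. of Math. \textbf{102} (1975), 159--182.

\bibitem{Borell} C. Borell, \emph{The Brunn--Minkowski inequality in Gauss space}, Invent. Math. \textbf{30} (1975), 207--216.

\bibitem{CLPZZ} H.-G. Chen, P. Luo, S. Peng, F. Zhong, Y. Zhou, \emph{Uniqueness of positive solutions of the Lane--Emden equation in smooth convex planar domains}, arXiv:2611.39692.

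\bibitem{CFM} D. Cordero-Erausquin, M. Fradelizi, B. Maurey, \emph{The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems}, J. Funct. Anal. \textbf{214} (2004), 410--427.

\bibitem{DV} M. D. Donsker, S. R. S. Varadhan, \emph{Asymptotics for the polaron}, Comm. Pure Appl. Math. \textbf{36} (1983), 505--528.

\bibitem{DST} S. Dovetta, E. Serra, P. Tilli, \emph{Action versus energy ground states in nonlinear Schr\"odinger equations}, Math. Ann. \textbf{385} (2023), 1545--1576.

\bibitem{FS} D. Feliciangeli, R. Seiringer, \emph{Uniqueness and non-degeneracy of minimizers of the Pekar functional on a ball}, SIAM J. Math. Anal. \textbf{52} (2020), 605--622. Numbering as in arXiv:1904.08647.

\bibitem{FStorus} D. Feliciangeli, R. Seiringer, \emph{The strongly coupled polaron on the torus: quantum corrections to the Pekar asymptotics}, Arch. Ration. Mech. Anal. \textbf{242} (2021), 1835--1906.

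\bibitem{FrS} R. L. Frank, R. Seiringer, \emph{Quantum corrections to the Pekar asymptotics of a strongly coupled polaron}, Comm. Pure Appl. Math. \textbf{74} (2021), 544--588.

\bibitem{GSV} A. Galanis, D. \v Stefankovi\v c, E. Vigoda, \emph{Inapproximability for antiferromagnetic spin systems in the tree non-uniqueness region}, arXiv:1305.2902.

\bibitem{GSVY} A. Galanis, D. \v Stefankovi\v c, E. Vigoda, L. Yang, \emph{Ferromagnetic Potts model: refined \#BIS-hardness and related results}, arXiv:1311.4839.

\bibitem{Ghanta} R. Ghanta, \emph{Pekar's ansatz and the ground-state symmetry of a bound polaron}, arXiv:1811.12347.

\bibitem{GLWY} Q. Guo, P. Luo, C. Wang, J. Yang, \emph{Existence and local uniqueness of normalized peak solutions for a Schr\"odinger--Newton system}, arXiv:2008.01557.

\bibitem{Ledoux} M. Ledoux, \emph{The Concentration of Measure Phenomenon}, Amer. Math. Soc., 2001.

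\bibitem{Len} E. Lenzmann, \emph{Uniqueness of ground states for pseudorelativistic Hartree equations}, Anal. PDE \textbf{2} (2009), 1--27.

\bibitem{LW} H. A. Levine, H. F. Weinberger, \emph{Inequalities between Dirichlet and Neumann eigenvalues}, Arch. Ration. Mech. Anal. \textbf{94} (1986), 193--208.

\bibitem{Lieb} E. H. Lieb, \emph{Existence and uniqueness of the minimizing solution of Choquard's nonlinear equation}, Stud. Appl. Math. \textbf{57} (1977), 93--105.

\bibitem{LT} E. H. Lieb, L. E. Thomas, \emph{Exact ground state energy of the strong-coupling polaron}, Comm. Math. Phys. \textbf{183} (1997), 511--519.

\bibitem{Lin} C.-S. Lin, \emph{Uniqueness of least energy solutions to a semilinear elliptic equation in $\R^2$}, Manuscripta Math. \textbf{84} (1994), 13--19.

\bibitem{Lions} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, part 1}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{1} (1984), 109--145.

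\bibitem{MV} C. Mukherjee, S. R. S. Varadhan, \emph{Identification of the polaron measure I: fixed coupling regime and the central limit theorem for large times}, Comm. Pure Appl. Math. \textbf{73} (2020), 350--383.

\bibitem{Payne} L. E. Payne, \emph{Inequalities for eigenvalues of membranes and plates}, J. Rational Mech. Anal. \textbf{4} (1955), 517--529.

\bibitem{Prekopa} A. Pr\'ekopa, \emph{On logarithmic concave measures and functions}, Acta Sci. Math. (Szeged) \textbf{34} (1973), 335--343.

\bibitem{Spencer} T. Spencer, \emph{The Lipatov argument}, Comm. Math. Phys. \textbf{74} (1980), 273--280.

\end{thebibliography}

\end{document}
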